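\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\set}[1]{\left\lbrace #1\right\rbrace}
\providecommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\qtq}[1]{\quad \text{#1}\quad }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\def\uu{\mathcal U}
\def\vv{\mathcal V}
\def\ww{\mathcal W}
\def\cc{\mathcal C}
\def\uuu{\overline{\mathcal U}}
\def\NN{\mathbb N}
\def\eps{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Numbers with finitely many expansions]{Topology of the sets of numbers with finitely many expansions in real bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

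\begin{abstract}
Let $M$ be a positive integer and $1<q<M+1$. De Vries, Komornik and Loreti described the closure of the set of numbers with a unique expansion in base $q$ over the alphabet $\set{0,\ldots,M}$. We extend their results to the sets $\ww_q^k$ of numbers with at most $k$ expansions. We characterize the bases in which all these sets are closed, and in every other base we determine the first one that is not closed, together with its closure. A point of $\overline{\ww_q^k}\setminus\ww_q^k$ has either $\aleph_0$ expansions, or between $k+1$ and $k+\lfloor k/\nu\rfloor$ of them, where $\nu$ is the number of expansions of $1$. Each of these values occurs for every $M$, $k$ and $\nu\le k$. We also show that the two simple criteria known for $k=1$, for closedness and for membership of the closure, fail for $k=2$ over every alphabet.
\end{abstract}
\maketitle

\section{Introduction and statement of the main results}\label{s1}

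The representations
\begin{equation*}
x=\pi_q(c):=\sum_{i=1}^{\infty}\frac{c_i}{q^i},\qquad c_i\in A:=\set{0,1,\ldots,M},
\end{equation*}
in a real base $q>1$ go back to R\'enyi \cite{R}. The sequence $c=(c_i)$ is called an \emph{expansion} of $x$. Erd\H os, Horv\'ath and Jo\'o \cite{EHJ} and Erd\H os and Jo\'o \cite{EJ2} discovered that, for $M=1$, the number $1$ has any prescribed finite number of expansions in suitable bases.

The topology of the set of numbers with a single expansion was determined by de Vries and Komornik \cite{DK} for $M<q\le M+1$, and by de Vries, Komornik and Loreti \cite{DKL} in general. Komornik, Li and Zou \cite{KLZ} carried this over to double-base expansions. The work on numbers with several expansions has concentrated on their existence and on Hausdorff dimension \cite{S,BS,KK,ZLK,BB}. The closest topological result is due to Zou, Lu and Komornik \cite{ZLK}: for $j\ge2$, the set of numbers with \emph{exactly} $j$ expansions is not closed unless it is empty, because it accumulates at $0$. There the limit point has fewer expansions. The subject of \cite{DKL} is the opposite phenomenon, a limit point having more expansions, and we study it here for all finite multiplicities.

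We use the terminology of \cite{DKL}. The integer $M\ge1$ is fixed, and sequences and words have their digits in $A$. The \emph{reflection} of a sequence or word is obtained by changing each digit $d$ into $M-d$, and is indicated by a bar. The words $w^+$ and $w^-$ arise from $w$ by increasing and decreasing its last digit by one. A sequence is \emph{finite} if it has a last nonzero digit and \emph{infinite} otherwise. It is \emph{co-finite} if its reflection is finite, and \emph{doubly infinite} if it is neither finite nor co-finite.

\emph{We assume throughout that $1<q<M+1$.} The numbers having an expansion then fill the interval
\begin{equation*}
J_q:=[0,L],\qquad L:=\frac{M}{q-1}>1.
\end{equation*}
We write $N(x)$, $I(x)$ and $D(x)$ for the number of all, of infinite, and of doubly infinite expansions of $x$. They vanish outside $J_q$. Let $\uu$ and $\vv$ be the sets of bases for which $N(1)=1$ and $D(1)=1$, respectively. By \cite{DKL0}, $q$ belongs to the closure $\uuu$ if and only if $I(1)=1$. For $k\in\NN:=\set{1,2,\ldots}$ we put
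\begin{equation*}
\ww_q^k:=\set{x\in J_q\ :\ N(x)\le k}\qtq{and}\vv_q^k:=\set{x\in J_q\ :\ D(x)\le k}.
\end{equation*}
Thus $\ww_q^k\subseteq\vv_q^k$, and both sets are invariant under $x\mapsto L-x$. The sets studied in \cite{DKL} are $\uu_q:=\ww_q^1$ and $\vv_q:=\vv_q^1$.

The main results of that paper \cite[Theorems 1.2, 1.4 and 1.5]{DKL} distinguish three cases.
\begin{itemize}
\item If $q\in\uuu$, then $\overline{\uu_q}=\vv_q\ne\uu_q$.
\item If $q\in\vv\setminus\uuu$, then $\uu_q$ is closed and $\vv_q\setminus\uu_q$ is an infinite discrete set.
\item If $q\notin\vv$, then $\uu_q=\vv_q$ is closed.
\end{itemize}
The elements of $\vv_q\setminus\uu_q$ have two expansions if $q\in\uu$, and $\aleph_0$ expansions if $q\in\vv\setminus\uu$. Our first two theorems reduce to these statements for $k=1$. They are governed by the quantity
\begin{equation*}
\nu=\nu(q):=I(1).
\end{equation*}
We will see in Lemma \ref{l32} that $\nu=N(1)$ whenever $N(1)$ is finite.

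\begin{theorem}\label{t11}
For every $k\in\NN$ the set $\vv_q^k$ is closed, and $\vv_q^k\setminus\ww_q^k$ is at most countable. Furthermore:
\begin{enumerate}[\upshape (i)]
\item If $q\in\vv\setminus\uu$, then $\vv_q^k\setminus\ww_q^k$ is infinite, and each of its elements has exactly $\aleph_0$ expansions.
\item If $N(1)\le k$, then
\begin{equation}\label{11}
k+1\le N(x)\le k+\left\lfloor\frac{k}{\nu}\right\rfloor\qtq{for all}x\in\vv_q^k\setminus\ww_q^k.
\end{equation}
Unless $q$ is an algebraic integer, $N(x)=k+1$ for all these $x$.
\item In all other cases $\ww_q^k=\overline{\ww_q^k}=\vv_q^k$.
\end{enumerate}
\end{theorem}

Whether all the sets $\ww_q^k$ are closed is decided at the single point $x=1$. Let
\begin{equation*}
\cc:=\set{q\in(1,M+1)\ :\ \nu=\nu(q)\text{ is finite and }1\in\overline{\ww_q^{\nu}\cap[0,1)}}.
\end{equation*}
The elements of $\cc$ with $\nu=1$ are exactly the bases $q\in\uuu$; see Proposition \ref{p21} (ii).

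\begin{theorem}\label{t12}\mbox{}
\begin{enumerate}[\upshape (i)]
\item If $q\notin\cc$, then $\ww_q^k$ is closed for every $k$, and all elements of $\vv_q^k\setminus\ww_q^k$ are isolated points of $\vv_q^k$.
\item If $q\in\cc$, then $\ww_q^k=\vv_q^k$ is closed for $k<\nu$, while
\begin{equation*}
\overline{\ww_q^{\nu}}=\vv_q^{\nu}\qtq{and}\abs{\vv_q^{\nu}\setminus\ww_q^{\nu}}=\aleph_0 .
\end{equation*}
\item If $q\in\uuu\setminus\uu$, then none of the sets $\ww_q^k$ is closed.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c13}
The function $N:J_q\to\NN\cup\set{\infty}$ is lower semi-continuous if and only if $q\notin\cc$. For every $k$ we have $\overline{\ww_q^k}\subseteq\ww_q^{2k}$ if $q\notin\uuu\setminus\uu$, and $\overline{\ww_q^k}\subseteq\ww_q^{k+1}$ if $q$ is not an algebraic integer.
\end{corollary}

The estimate \eqref{11} cannot be improved for any value of the parameters, even if we consider only the limit points of $\ww_q^k$.

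\begin{theorem}\label{t14}
Let $M,k,\nu,m$ be positive integers with $m\le k/\nu$. There exist a base $q\in\cc$ in which $1$ has exactly $\nu$ expansions, and a point of $\overline{\ww_q^k}$ having exactly $k+m$ expansions.
\end{theorem}

In particular, every positive integer is the index of the first non-closed set $\ww_q^k$ in some base.

For $k=1$ there are two simple criteria. The set $\uu_q$ is closed if and only if $\nu>1$, and $x\in\overline{\uu_q}$ if and only if $\min\set{I(x),I(L-x)}=1$; see \cite[Corollary 1.7 and Theorem 7.2]{DKL}. One would therefore expect $\ww_q^{\nu}$ to be non-closed whenever $\nu$ is finite, and $\overline{\ww_q^k}$ to contain every $x\in J_q$ with $I(x)\le k$. Both expectations are false for every alphabet.

\begin{theorem}\label{t15}\mbox{}
\begin{enumerate}[\upshape (i)]
\item If $\pi_q(MM(01)^{\infty})=1$, then $q\in\uu$, and $x=q^{-1}+q^{-4}$ satisfies $I(x)=2$, but $x\notin\overline{\ww_q^2}$. In particular, $\overline{\ww_q^2}\ne\vv_q^2$.
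\item If $\pi_q(MMM\,000\,0M0\,M0M\,0M1\,(001)^{\infty})=1$, then $1$ has exactly two expansions, but all the sets $\ww_q^k$ are closed.
\end{enumerate}
\end{theorem}

Part (i) shows that the identity $\overline{\ww_q^k}=\vv_q^k$, which holds for $q\in\cc$ and $k\le\nu$, may fail for $k=\nu+1$. Part (ii) shows that the second condition in the definition of $\cc$ is needed. Next we measure the exceptional bases.

\begin{theorem}\label{t16}
The set $\cc$ has Lebesgue measure zero. On the other hand, the bases $q\in\uu$ for which none of the sets $\ww_q^k$ is closed form a set of Hausdorff dimension one.
\end{theorem}

Finally we turn to the sets $\uu_q^j:=\set{x:N(x)=j}$. By \cite[Theorem 1.2]{DKL}, $\vv_q$ lies in the closure of $\uu_q^2$ if $q\in\uu$, and in that of $\uu_q^{\aleph_0}$ if $q\in\uuu\setminus\uu$. The same holds for every multiplicity that occurs. This bears on the question of \cite[Remark 1.7]{ZLK} whether $\uu_q^j\cup\set{0,L}$ can be closed when $\uu_q^j$ is nonempty. We write $q_2$ for the second smallest element of $\vv$.

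\begin{theorem}\label{t17}
Let $j\in\set{2,3,\ldots,\aleph_0}$.
\begin{enumerate}[\upshape (i)]
\item If $\uu_q^j\ne\varnothing$, then $\uu_q^j$ has an element between any two elements of $\uu_q$. If moreover $q\in\uuu$, then $\vv_q\subseteq\overline{\uu_q^j}$.
\item If $q\in\uuu\setminus\uu$, then $\uu_q^j\ne\varnothing$.
\item Let $\uu_q^j\ne\varnothing$. If $q>q_2$, or if $M=1$ and $j$ is finite, then $\uu_q^j\cup\set{0,L}$ is not closed.
\end{enumerate}
\end{theorem}

\begin{remarks}\mbox{}
\begin{enumerate}[\upshape (i)]
\item In the excluded base $q=M+1$ the set $\ww_q^1$ is not closed, and $\ww_q^k=[0,1]$ for $k\ge2$.
\item Theorem \ref{t12} determines $\overline{\ww_q^k}$ unless $q\in\cc$ and $k>\nu$. In that remaining case the closure is known up to a countable set, but we do not have an explicit description of it. If moreover $q\notin\uuu\setminus\uu$, we have no general test for the closedness of an individual $\ww_q^k$.
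\item The case $k=1$ is used in our proofs and is not reproved here. The idea of producing further expansions by adding a shifted expansion of $1$ to a sparse sequence is due to Erd\H os and Jo\'o \cite{EJ2}. For Theorem \ref{t14} we also force a prescribed number of the new branches to merge again.
\item Theorem \ref{t17} (ii) is known for $M=1$, $j=2$ \cite[Lemma 4.1]{KK}, for the Tribonacci number \cite{S}, and under a connectedness assumption \cite[Theorem 1.8]{ZLK}. Our short proof uses the same kind of points as these works.
\end{enumerate}
\end{remarks}

Section \ref{s2} lists the results that we quote, and Section \ref{s3} contains some preliminary lemmas. Theorems \ref{t11}, \ref{t12} and Corollary \ref{c13} are proved in Section \ref{s4}. In Section \ref{s5} we prepare the constructions, which are carried out in Sections \ref{s6} and \ref{s7}. Theorem \ref{t17} is proved in Section \ref{s8}, and the notation is collected in Section \ref{s9}.

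\section{A review of some earlier results}\label{s2}

We denote by $\tilde q$ the smallest element of $\vv$. The set $\vv\setminus\uu$ is countable \cite{DKL0}. The references in the following proposition are to \cite{DKL}.

\begin{proposition}\label{p21}\mbox{}
\begin{enumerate}[\upshape (i)]
\item Every $x\in J_q$ has a doubly infinite expansion \textup{(Proposition 2.1)}.
\item If $q\in\uuu$, then $\overline{\uu_q}=\vv_q$, this set has no isolated points, and $1\in\overline{\uu_q\cap[0,1)}$ \textup{(Theorems 1.2 and 1.12, Lemmas 5.1 and 5.2)}. If $q\notin\vv$, then $\uu_q=\vv_q$ \textup{(Theorem 1.5)}.
\item We have $\tilde q\in\vv\setminus\uuu$ and $\tilde q\ge(M+2)/2$, so that $L<2$ for $q>\tilde q$ \textup{(Theorem 3.3)}. If $q\le\tilde q$, then $\uu_q=\set{0,L}$. If $q<\tilde q$, then $N(x)=2^{\aleph_0}$ for $0<x<L$ \textup{(Examples 4.4; this is due to Baker \cite{B})}.
\item If $q\in\uuu\setminus\uu$, then there is a word $a$ such that the expansions of $1$ are $a^{\infty}$ and $a^ia^+0^{\infty}$, $i\ge0$. The number $\pi_q(a^+\overline a^{\,\infty})$ is the right endpoint of a component of $J_q\setminus\vv_q$ \textup{(Theorems 3.2 and 1.10)}.
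\item If $q>q_2$, then $\uu_q$ has an accumulation point in $(0,L)$ \textup{(Lemma 5.1 applied in base $q_2$, Lemma 4.3 and Examples 4.4)}.
\end{enumerate}
\end{proposition}

The next result is due to Erd\H os and Jo\'o \cite{EJ1} for $M=1$ and to Schmeling \cite{Sch} in general; see also \cite[Theorem 1.5]{KKL}.

\begin{proposition}\label{p22}
For almost every $q\in(1,M+1)$, the lexicographically largest expansion of $1$ contains arbitrarily long blocks of zeros.
\end{proposition}

\section{Preliminary results on $\ww_q^k$ and $\vv_q^k$}\label{s3}

For a word $w$ of length $n\ge0$ we set
\begin{equation*}
T_w(x):=q^n\left(x-\pi_q(w0^{\infty})\right).
\end{equation*}
A sequence $we$ is an expansion of $x$ if and only if $e$ is an expansion of $T_w(x)$. We say that $w$ is \emph{admissible} for $x$ if $T_w(x)\in J_q$.

\begin{lemma}\label{l31}\mbox{}
\begin{enumerate}[\upshape (i)]
\item If $w$ is not admissible for $x$, then it is not admissible for any $y$ close to $x$.
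\item If $0<T_w(x)<L$, then exactly $D(T_w(x))\ge1$ doubly infinite expansions of $x$ start with $w$.
\item If an infinite expansion of $x>0$ starts with $w$, then $0<T_w(y)<L$ for all $y<x$ close to $x$. Hence, if $j\in\NN$ and $I(x)\ge j$, then $D(y)\ge j$ for all $y<x$ close to $x$.
\item If $w$ is the only admissible word of length $n$ for both $x'$ and $x''$, then the same holds for every $z$ between them.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set $J_q$ is closed.

(ii) An expansion $e$ of $T_w(x)$ differs from $0^{\infty}$ and $M^{\infty}$. So $we$ is doubly infinite if and only if $e$ is. Now apply Proposition \ref{p21} (i).

(iii) The first claim holds because $0<T_w(x)\le L$. For the second, choose $n$ such that $j$ infinite expansions of $x$ have distinct initial words of length $n$, and apply (ii) to each of these words.

(iv) The intervals $T_u^{-1}(J_q)$, $u\in A^n$, have equal length, and $T_w^{-1}(J_q)$ contains $x'$ and $x''$. Therefore any of them that contains $z$ also contains $x'$ or $x''$.
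\end{proof}

We always write a finite sequence as $w0^{\infty}$, where the last digit of $w$ is positive, and a co-finite sequence as $vM^{\infty}$, where the last digit of $v$ is less than $M$. If these are expansions of $x$, then
\begin{equation}\label{31}
T_{w^-}(x)=1\qtq{and}T_{v^+}(x)=L-1,
\end{equation}
respectively. The expansions of $L-1$ are the reflections of those of $1$. We also note that $0^n$ and $0^{n-1}1$ are the only admissible words of length $n$ for $q^{-n}$, whence
\begin{equation}\label{32}
D(q^{-n})=D(1)\qtq{and}N(q^{-n})=N(1)+1\qtq{for all}n\ge1.
\end{equation}

\begin{lemma}\label{l32}
Every base is of exactly one of the following types.
\begin{enumerate}[\upshape (a)]
\item $q\in\vv\setminus\uu$. Then $1$ has infinitely many finite expansions, and $\nu$ is infinite unless $q\in\uuu$.
\item $N(1)$ is finite. Then $N(1)=D(1)=\nu$ and $L<2$.
\item $D(1)$ is infinite.
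\end{enumerate}
\end{lemma}

\begin{proof}
If $vM^{\infty}$ is a co-finite expansion of $1$, then $\pi_q(\overline v0^{\infty})=L-1$. By \eqref{31}, $v^+\overline v0^{\infty}$ is then a finite expansion of $1$.

Suppose that $1$ has a finite expansion $w0^{\infty}$. The map $e\mapsto w^-e$ sends the set of expansions of $1$ into itself, and it preserves the properties of being finite, infinite and doubly infinite. Every $e\ne(w^-)^{\infty}$ has an infinite orbit. Hence $1$ has infinitely many finite expansions, and each of $I(1)$ and $D(1)$ is either equal to one or infinite. So $q$ is of type (a), with the stated properties, or of type (c).

If $1$ has no finite expansion, then all its expansions are doubly infinite. So $q\notin\vv\setminus\uu$, and $q$ is of type (b) or (c). Finally, if $q$ is of type (b), then $q\ge\tilde q$ by Proposition \ref{p21} (iii), and $q\ne\tilde q$ because $\tilde q$ is of type (a). Therefore $L<2$.
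\end{proof}

\begin{lemma}\label{l33}
Let $q$ be of type \textup{(b)} and $x\in J_q$. Associate the word $w^-$ with each finite expansion $w0^{\infty}$ of $x$, and the word $v^+$ with each co-finite expansion $vM^{\infty}$ of $x$.
\begin{enumerate}[\upshape (i)]
\item Each of these words starts exactly $\nu$ expansions of $x$, all doubly infinite.
\item If two words are associated with different expansions, then neither is a prefix of the other.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{31} and Lemmas \ref{l31} (ii) and \ref{l32}.

Since $L-1\ne1$, different expansions give different words by \eqref{31}. Suppose that one of these words, $u$, is a proper prefix of another one, $u'$. Then the finite or co-finite expansion with which $u'$ is associated also starts with $u$. This contradicts (i).
\end{proof}

\begin{lemma}\label{l34}
If $q$ is of type \textup{(b)} and $q\notin\cc$, then $D(y)\ge\nu+1$ for all $y<1$ close to $1$.
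\end{lemma}

\begin{proof}
By Proposition \ref{p21} (ii) we have $q\notin\uuu$, so that $D(1)=\nu\ge2$. Hence $q\notin\vv$ and $\uu_q=\vv_q$. Choose $n$ such that the expansions of $1$ have distinct initial words $u_1,\ldots,u_{\nu}$ of length $n$. For $y<1$ close to $1$, Lemma \ref{l31} gives
\begin{equation*}
N(y)=\sum_{i=1}^{\nu}N(T_{u_i}(y))\qtq{and}D(y)=\sum_{i=1}^{\nu}D(T_{u_i}(y)),
\end{equation*}
with all terms positive. If $D(y)\le\nu$, then every $T_{u_i}(y)$ belongs to $\vv_q=\uu_q$, and so $y\in\ww_q^{\nu}$. Since $q\notin\cc$, this is impossible for $y$ sufficiently close to $1$.
\end{proof}

\section{Proof of Theorems \ref{t11}, \ref{t12} and Corollary \ref{c13}}\label{s4}

\begin{proof}[Proof of Theorem \ref{t11}]
If $D(x)>k$, then $0<x<L$, $I(x)>k$ and $I(L-x)>k$. Applying Lemma \ref{l31} (iii) to $x$ and to $L-x$, we find that $D>k$ in a neighborhood of $x$. Hence $\vv_q^k$ is closed.

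Let $x\in\vv_q^k\setminus\ww_q^k$. Then $x$ has a finite or a co-finite expansion. There are only countably many such sequences. So there are at most countably many such $x$, and $N(x)\le\aleph_0$ for each of them.

(i) Here $N(1)$ is infinite by Lemma \ref{l32}, and so is $N(x)$ by \eqref{31}. By \eqref{32}, all numbers $q^{-n}$ belong to $\vv_q^k\setminus\ww_q^k$.

(ii) Lemma \ref{l33} shows that at most $D(x)/\nu$ expansions of $x$ are finite or co-finite. This proves \eqref{11}.

If $N(x)\ge k+2$, then $x$ has two different eventually constant expansions $c$ and $c'$. Let $n$ be the first index where they differ. Then $\abs{c_n-c'_n}\le L<2$. Therefore
\begin{equation*}
(1-z)\sum_{i=0}^{\infty}(c_{n+i}-c'_{n+i})z^i
\end{equation*}
is an integer polynomial with constant term $\pm1$. It vanishes at $1/q$, so $q$ is an algebraic integer.

(iii) In the remaining cases $D(1)>k$ by Lemma \ref{l32}. By \eqref{31} and Lemma \ref{l31} (ii), every $x$ with a finite or co-finite expansion satisfies $D(x)\ge D(1)>k$. Hence $\vv_q^k\setminus\ww_q^k$ is empty.
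\end{proof}

\begin{proof}[Proof of Theorem \ref{t12}]
(i) Let $x\in\vv_q^k\setminus\ww_q^k$. We claim that $D(y)>k$ for all $y<x$ close to $x$. Applied also to $L-x$, this shows that $x$ is isolated in $\vv_q^k$. Then $\ww_q^k$ is obtained from a closed set by removing isolated points, so it is closed.

By Theorem \ref{t11} (iii), $q$ is of type (a) or (b). If it is of type (a), then $q\notin\uuu$ by Proposition \ref{p21} (ii). So $1$ has infinitely many infinite and infinitely many finite expansions. Hence both $I(1)$ and $I(L-1)$ are infinite, and so is $I(x)$ by \eqref{31}. The claim follows from Lemma \ref{l31} (iii).

If $q$ is of type (b), then $N(x)$ is finite by Theorem \ref{t11}. Let $w_10^{\infty},\ldots,w_m0^{\infty}$ be the finite expansions of $x$, where $m\ge0$. Let $s$ be the number of infinite expansions of $x$ that start with none of the words $w_i^-$. By Lemma \ref{l33},
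\begin{equation*}
N(x)=m+m\nu+s.
\end{equation*}
Truncate these $s$ expansions to distinct words of a common length, longer than all the $w_i$. Together with the $w_i^-$ we obtain $m+s$ words, none of which is a prefix of another. Let $y<x$ be close to $x$. By \eqref{31} and Lemma \ref{l34}, each $w_i^-$ starts at least $\nu+1$ doubly infinite expansions of $y$. By Lemma \ref{l31}, each of the other $s$ words starts at least one. Consequently
\begin{equation*}
D(y)\ge m(\nu+1)+s=N(x)>k.
\end{equation*}

(ii) Since $\nu$ is finite, either $q\in\uuu\setminus\uu$ or $q$ is of type (b). In the first case $\nu=1$, and the assertion follows from Proposition \ref{p21} (ii) and Theorem \ref{t11} (i).

Let $q$ be of type (b). The case $k<\nu$ is covered by Theorem \ref{t11} (iii). The countable set $\vv_q^{\nu}\setminus\ww_q^{\nu}$ is infinite by \eqref{32}. It remains to show that each of its elements $x$ lies in $\overline{\ww_q^{\nu}}$.

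By Lemma \ref{l33}, exactly one expansion of $x$ is not doubly infinite. By symmetry we may assume that it is a finite one, $w0^{\infty}$. All other expansions of $x$ then start with $w^-$. The word $w$ is not admissible for any $y<x$. So Lemma \ref{l31} (i) gives
\begin{equation*}
N(y)=N(T_{w^-}(y))
\end{equation*}
for $y<x$ close to $x$. Now $T_{w^-}$ maps left neighborhoods of $x$ onto left neighborhoods of $1$, and $q\in\cc$. Hence $x\in\overline{\ww_q^{\nu}}$.

(iii) The point $1$ lies in $\overline{\uu_q}\subseteq\overline{\ww_q^k}$ and has infinitely many expansions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c13}]
Lower semi-continuity means that all the sets $\ww_q^k$ are closed, so the first assertion follows from Theorem \ref{t12}. If $q\notin\uuu\setminus\uu$ and $\ww_q^k$ is not closed, then $q\in\cc$ is of type (b) with $\nu\le k$. Both inclusions then follow from Theorem \ref{t11} (ii). Finally, every $q\in\uuu\setminus\uu$ is an algebraic integer, because $1$ has a finite expansion.
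\end{proof}

\section{Three lemmas on counting expansions}\label{s5}

We write $\sigma^nc:=c_{n+1}c_{n+2}\cdots$ and $\eps_n:=0^{n-1}10^{\infty}$. Sums and differences of sequences are taken term by term. The first lemma is a form of the usual branching argument; see, e.g., \cite{S}.

\begin{lemma}\label{l51}
Let $L<2$, let $c$ be an expansion of $x$, and put $x_n:=\pi_q(\sigma^nc)$. Then
\begin{equation}\label{51}
N(x)=1+\sum_{n:\ c_n>0}N(x_n+1)+\sum_{n:\ c_n<M}N(x_n-1).
\end{equation}
\end{lemma}

\begin{proof}
Classify the other expansions of $x$ by the first index $n$ at which they differ from $c$. Since $L<2$, their $n$th digit is $c_n-1$ or $c_n+1$.
\end{proof}

In the rest of this section $r\ge2$, and $\gamma$ is a sequence that starts with $M^r$ and differs from $M^r0^{\infty}$ and $M^{\infty}$. The equation $\pi_q(\gamma)=1$ defines a base $q\in(1,M+1)$, in which we work.

\begin{lemma}\label{l52}
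We have $q^2>q+1$ and $L<2$. Furthermore:
\begin{enumerate}[\upshape (i)]
\item If $c$ does not contain $0^r$, then $\pi_q(c)>L-1$. If $c$ does not contain $M^r$, then $\pi_q(c)<1$.
\item Assume that $\gamma_{r+1}>0$. If $c$ does not start with $0^r$, then $\pi_q(c)>L-1$. If $c$ does not start with $M^r$, then $\pi_q(c)<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
From $q^{-1}+q^{-2}\le\pi_q(M^r0^{\infty})=L(1-q^{-r})<1$ we get $q^2>q+1$ and
\begin{equation*}
L-1<\frac1{q^r-1}<1.
\end{equation*}
In both parts the second statement follows from the first by reflection.

(i) Cutting $c$ into blocks of length $r$, we see that $\pi_q(c)\ge1/(q^r-1)$.

(ii) We have $L-1=\pi_q(\overline{\gamma})\le q^{-r}(L-q^{-1})$. Hence
\begin{equation*}
(q^r-1)(L-1)\le1-q^{-1}<1-q^{-r},
\end{equation*}
and so $L-1<q^{-r}\le\pi_q(c)$.
\end{proof}

Assume from now on in this section that $\gamma_{r+1}>0$. We call $n$ a \emph{special index} of $c$ if $c_n>0$ is followed by $0^r$, or if $c_n<M$ is followed by $M^r$. By Lemma \ref{l52} (ii), only special indices of the first kind contribute to the first sum in \eqref{51}, and only those of the second kind contribute to the second sum. In particular, \emph{a sequence without special indices is a unique expansion}.

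We put $\delta(0):=1$, and $\delta(t):=0$ for $t>0$.

\begin{lemma}\label{l53}
Let $w$ be a word of length $n$ that ends with the digit $1$, and in which no digit less than $M$ is followed by $M^r$. Let $B$ be the set of indices at which $w^-$ has a positive digit followed by $0^r$. Put $c:=w0^{\infty}$, $x:=\pi_q(c)$ and $x_b:=\pi_q(\sigma^bc)$. Then for all sufficiently small $t\ge0$,
\begin{equation}\label{52}
N(x-t)=N(1-q^nt)+\delta(t)+\sum_{b\in B}N(x_b+1-q^bt).
\end{equation}
\end{lemma}

\begin{proof}
Since $T_M(1)=\pi_q(\sigma\gamma)>0$, for small $t\ge 0$ the number $1-q^nt$ has an expansion $e$ starting with $M$. We apply \eqref{51} to the expansion $w^-e$ of $x-t$.

The initial term $1$ and the indices greater than $n$ together give $N(1-q^nt)$. The $n$th digit is zero, so the index $n$ gives $N(-q^nt)=\delta(t)$. Since $w^-$ ends with $0$ and $e$ starts with $M$, the special indices less than $n$ are exactly the elements of $B$, and they are all of the first kind.
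\end{proof}

\section{Proof of Theorem \ref{t14}}\label{s6}

Put $s:=k-m\nu\ge0$ and $P:=60(\nu+m+s)$. We use Section \ref{s5} with $r=9$. We construct a finite expansion from which $m-1+s$ side branches split off before its last nonzero digit. Of these, $m-1$ merge with it again, so that each of them also carries a finite expansion. The other $s$ never do.

\medskip
\emph{The base.} Define $q$ by $\pi_q(\gamma)=1$, where
\begin{gather*}
\gamma:=M^9(100)^{\infty}-\sum_{n\in E}\eps_n,\\
E:=\set{60i+34,\ 60i+37,\ 60i+40\ :\ 0\le i\le\nu-2}\cup\set{60i+7\ :\ 1\le i\le s}.
\end{gather*}
All elements of $E$ are congruent to $1$ modulo $3$ and less than $60(\nu+s)$. Also $\gamma_{10}=1$, so that Lemmas \ref{l52} (ii) and \ref{l53} apply.

Let $\gamma'$ be either $\gamma$, or $\gamma-\eps_j$ with $j>2P$ and $j\equiv1\pmod3$. After the ninth place the nonzero digits of $\gamma'$ are ones, and their indices are congruent to $1$ modulo $3$. Its runs of zeros have length at most five, except for those at the places
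\begin{equation}\label{61}
60i+32,\ldots,60i+42,\qquad0\le i\le\nu-2.
\end{equation}

Call a sequence $u$ of zeros and ones a \emph{filler} if it vanishes outside $\set{12,15,18,\ldots}$, and $u_{60i+39}=1$ for $0\le i\le\nu-2$. Then $\gamma'+u$ consists of $M^9$ followed by zeros and ones, with a zero at every index $n>9$ congruent to $2$ modulo $3$. Each run \eqref{61} is cut into pieces of length at most seven. Hence $\gamma'+u$ has no special index, and
\begin{equation}\label{62}
N(\pi_q(\gamma')+\pi_q(u))=1\quad\text{for every filler }u.
\end{equation}

The special indices of $\gamma'$ are the $\nu-1$ numbers $a=60i+31$, $0\le i\le\nu-2$, and they are of the first kind. Each $\sigma^a\gamma'$ is a filler, because $a\equiv1\pmod 3$ and $\gamma'_n=1$ whenever $n\equiv10\pmod{60}$ and $n\le2P$. Applying \eqref{51}, and then \eqref{62} with $\gamma$ in place of $\gamma'$, we obtain
\begin{equation}\label{63}
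N(\pi_q(\gamma'))=1+\sum_aN(\pi_q(\sigma^a\gamma')+1)=\nu .
\end{equation}
In particular, $N(1)=\nu$. Letting $j\to\infty$ we also see that $q\in\cc$.

\medskip
\emph{The point.} Put
\begin{equation*}
B_1:=\set{60i\ :\ 1\le i\le m-1}\qtq{and}B_2:=\set{P+60i\ :\ 1\le i\le s}.
\end{equation*}
Let $w$ be the word of length $3P$ obtained from $(001)^P$ by two changes:
\begin{itemize}
\item for each $b\in B_1\cup B_2$, the digits at the places $b+3$, $b+6$, $b+9$ are set to zero;
\item the ten digits at the places $P,\ldots,P+9$ are replaced by
\begin{equation}\label{64}
0,\quad M-1,\,M,\,M,\quad M,\,M,\,M,\quad M-1,\,M,\,M.
\end{equation}
\end{itemize}
Then $w$ satisfies the assumptions of Lemma \ref{l53} with $B=B_1\cup B_2$. Define $c$, $x$ and $x_b$ as in that lemma.

Let $t=0$, or $t=q^{-j}$ with a sufficiently large $j>5P$, $j\equiv1\pmod3$. If $b\le3P$ is a multiple of $3$, then $1-q^bt=\pi_q(\gamma')$ for a sequence $\gamma'$ as above. So the first term on the right side of \eqref{52} equals $\nu$ by \eqref{63}. It remains to evaluate the sum.

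\medskip
\emph{The branches that do not merge.} If $b\in B_2$, then $P+60\le b<2P$, and $\sigma^bc$ is a filler. By \eqref{62},
\begin{equation}\label{65}
N(x_b+1-q^bt)=1.
\end{equation}

\medskip
\emph{The branches that merge.} Let $b\in B_1$ and $p:=P-b$. Then $p$ is a multiple of $60$ and exceeds all elements of $E$. Since $\pi_q(\eps_p)=\pi_q(0^p\gamma)$, the integer sequence
\begin{equation*}
d:=\sigma^bc+\gamma+\eps_p-0^p\gamma
\end{equation*}
satisfies $\pi_q(d)=x_b+1$. We have $\gamma_p=0$ and $\sigma^p\gamma=(100)^{\infty}$. Using \eqref{64} we find
\begin{align*}
d_n&=c_{b+n}+\gamma_n\quad\text{for }n<p,\\
d_p\cdots d_{p+9}&=1\,000\,100\,000,\\
d_{p+n}&=c_{P+n}+\mathbf 1_E(n)\quad\text{for }n\ge10,
\end{align*}
where $\mathbf 1_E$ is the indicator function of $E$. In the first and the last line the two terms are never both positive. So $d$ consists of $M^9$ followed by zeros and ones, with a zero at every index $n>9$ congruent to $2$ modulo $3$. Moreover $d=w'0^{\infty}$, where $w'$ has length $3P-b$ and ends with $1001$.

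We check that $(w')^-$ does not contain $0^9$.
\begin{itemize}
\item Before the place $p$, the runs \eqref{61} are cut by the digits $c_{b+60i+39}=1$.
\item We have $d_p=d_{p+4}=d_{p+12}=1$.
\item After that, the only long runs of zeros inherited from $w^-$ occupy the places $p+60i+1,\ldots,p+60i+11$ with $1\le i\le s$. They are cut by the digits $d_{p+60i+7}=1$.
\end{itemize}
Hence Lemma \ref{l53} applies to $w'$ with an empty set $B$. With $q^bt$ in place of $t$ it gives
\begin{equation}\label{66}
N(x_b+1-q^bt)=N(1-q^{3P}t)+\delta(t)=\nu+\delta(t).
\end{equation}

\medskip
\emph{Conclusion.} Inserting \eqref{65} and \eqref{66} into \eqref{52}, we get
\begin{equation*}
N(x-t)=m(\nu+\delta(t))+s=k+m\,\delta(t).
\end{equation*}
Thus $x$ has exactly $k+m$ expansions, and it is the limit of the numbers $x-q^{-j}$, which have exactly $k$ expansions.\qed

\section{Proof of Theorems \ref{t15} and \ref{t16}}\label{s7}

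\begin{proof}[Proof of Theorem \ref{t15}]
(i) Put $\gamma:=MM(01)^{\infty}$, and use Lemma \ref{l52} (i) with $r=2$. The sequences $\gamma$ and $\gamma+\eps_3=MM11(01)^{\infty}$ contain no block $00$, and no block $MM$ after a digit less than $M$. So they are unique expansions by \eqref{51}, and $q\in\uu$. Applying \eqref{51} to $10010^{\infty}$, we see that $x$ has exactly three expansions:
\begin{equation*}
10010^{\infty},\qquad1000MM(01)^{\infty},\qquad0MM11(01)^{\infty}.
\end{equation*}
Hence $I(x)=D(x)=2$ and $I(L-x)=3$. By Lemma \ref{l31} (iii), $N(y)\ge3$ for all $y\ge x$ close to $x$.

To treat the left side, put $\theta:=\pi_q((01)^{\infty})=1/(q^2-1)$. The equality $L-1=\pi_q(\overline\gamma)=q^{-2}(L-\theta)$ gives $L-1=\theta-\theta^2$. If $q^{2i}v\in[\theta^2,\theta]$ for some $i\ge1$, then
\begin{equation*}
T_{(01)^i}(\theta-v)=\theta-q^{2i}v\in[0,L-1].
\end{equation*}
In this case both $(01)^i$ and $(01)^{i-1}00$ are admissible for $\theta-v$, so that $N(\theta-v)\ge2$.

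Now let $y=x-q^{-5}u$ with a small $u>0$. Then
\begin{equation*}
T_{0MM11}(y)=\theta-u\qtq{and}T_{1000MM}(y)=\theta-qu
\end{equation*}
both belong to $J_q$. Since $\theta/\theta^2=q^2-1>q$, there is an $n\ge2$ with $q^nu\in[\theta^2,\theta]$. If $n$ is even, then $N(\theta-u)\ge2$. If $n$ is odd, then $N(\theta-qu)\ge2$. In both cases $N(y)\ge3$. Hence $x\notin\overline{\ww_q^2}$.

\medskip
(ii) Writing $M^-:=M-1$, consider the sequences
\begin{align*}
\gamma&:=MMM\ \,000\ \,0M0\ \,M0M\ \,0M1\ \,(001)^{\infty},\\
\lambda&:=MMM^-\ \,MMM\ \,0M1\ \,(001)^{\infty}.
\end{align*}
Comparing coefficients in each residue class modulo $3$, we find
\begin{equation*}
1-\sum_{i\ge1}\gamma_iz^i=(1-z^3+z^6)\Big(1-\sum_{i\ge1}\lambda_iz^i\Big).
\end{equation*}
The first factor on the right has no real zero, so $\lambda$ is also an expansion of $1$.

We apply \eqref{51} to $\lambda$, using Lemma \ref{l52} (i) with $r=3$. The first sum vanishes because $\lambda$ does not contain $000$. In the second sum only $n=3$ contributes, because $\lambda_n<M$ implies $n=3$ or $n\ge7$, and $\sigma^7\lambda$ does not contain $MMM$. Therefore $N(1)=1+N(\eta)$, where
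\begin{equation*}
\eta:=\pi_q(\sigma^3\lambda)-1=\pi_q(\sigma^3\gamma),\qquad\sigma^3\gamma=0000M0M0M0M1(001)^{\infty}.
\end{equation*}
The last sequence contains no $MMM$, and no $000$ after a positive digit. So $N(\eta)=1$ and $N(1)=2$.

By Theorem \ref{t12} (i) it remains to show that $q\notin\cc$. Since $\eta\le L-1$, we have
\begin{equation*}
L-1=\pi_q(\overline\gamma)=q^{-3}(L-\eta)\ge q^{-3}.
\end{equation*}
It follows that in a unique expansion $c$ no digit $c_n>0$ is followed by $000$. Indeed, \eqref{51} would then require both $x_{n+3}<1$ and $q^{-3}x_{n+3}=x_n>L-1$. Consequently, a unique expansion that starts with the digit $1$ has value at least
\begin{equation*}
\xi:=\pi_q(1(001)^{\infty}).
\end{equation*}

Let $v$ and $v'$ be the initial words of length $14$ of $\gamma$ and $\lambda$. Then $T_v(1)=\xi$. For $y<1$ close to $1$, the words $v1$ and $v'$ are admissible for $y$ by Lemma \ref{l31} (iii). The number $T_v(y)<\xi$ has an expansion starting with $1$, so it has at least two expansions. Hence $N(y)\ge3$, and $q\notin\cc$.
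\end{proof}

\begin{proof}[Proof of Theorem \ref{t16}]
All but countably many $q\in\cc$ are of type (b). For such a base, let $c$ be any expansion of $1$. It is infinite, and by \eqref{51} we have $\pi_q(\sigma^nc)>L-1$ for all but finitely many $n$ with $c_n>0$. So the blocks of zeros in $c$ have bounded length, and $\cc$ is a null set by Proposition \ref{p22}.

For the second assertion fix $r\ge5$, and let $\Gamma$ be the set of sequences
\begin{equation*}
\gamma=M^r\,(10Mu_10)\,(10Mu_20)\cdots,\qquad u_1,u_2,\ldots\in A^{r-4}.
\end{equation*}
Let $\gamma\in\Gamma$, and define $q$ by $\pi_q(\gamma)=1$. At the places $n>r$ congruent to $2$ and $3$ modulo $r$, the digits of $\gamma$ are $0$ and $M$, respectively. Hence $\gamma$ has no special index, and $q\in\uu$. No special index appears if we alter digits at places $n>r$ congruent to $0$ or $1$ modulo $r$.

Given $k$, apply Lemma \ref{l53} to $w=(0^{2r-1}1)^k$, so that $n=2rk$ and $B=\set{2ri:1\le i<k}$. Take $t=q^{-j}$ with a large $j\equiv1\pmod r$. The numbers $1-q^nt$ and $x_b+1-q^bt$, $b\in B$, have the expansions
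\begin{equation*}
\gamma-\eps_{j-n}\qtq{and}\gamma+\sigma^bc-\eps_{j-b}.
\end{equation*}
These are alterations of $\gamma$ of the above kind, so they are unique. The same holds for $t=0$, with the subtracted terms omitted. Now \eqref{52} gives $N(x)=k+1$ and $N(x-q^{-j})=k$. Hence $\ww_q^k$ is not closed, for any $k$.

It remains to estimate the dimension of the set of these bases. Let $\gamma,\gamma'\in\Gamma$ first differ at the place $n$, with $\gamma_n>\gamma'_n$, and let $q,q'$ be the corresponding bases. Both exceed $3/2$ by Lemma \ref{l52}. We have $\pi_q(\sigma^n\gamma)\ge q^{-r}$, and $\pi_q(\sigma^n\gamma')<1$ by Lemma \ref{l52} (ii). The derivative of $p\mapsto\pi_p(\gamma')$ has modulus at most $4M$ for $p\ge3/2$. Therefore
\begin{equation*}
(M+1)^{-n-r}\le\pi_q(\gamma)-\pi_q(\gamma')=\pi_{q'}(\gamma')-\pi_q(\gamma')\le4M\abs{q-q'}.
\end{equation*}
On the other hand, $\abs{\pi_{M+1}(\gamma)-\pi_{M+1}(\gamma')}\le(M+1)^{1-n}$. So $q\mapsto\pi_{M+1}(\gamma)$ is a Lipschitz map of our set of bases onto $\pi_{M+1}(\Gamma)$.

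The latter set is an affine copy of a self-similar set generated by $(M+1)^{r-4}$ similarities of ratio $(M+1)^{-r}$, which satisfy the open set condition. Its Hausdorff dimension is $(r-4)/r$; see \cite[Chapter 9]{F}. We conclude by letting $r\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{t17}}\label{s8}

(i) If $q\le\tilde q$, then $\uu_q=\set{0,L}$ and $q\notin\uuu$, so there is nothing to prove. Hence we may assume that $L<2$. Take a number with $j$ expansions, and consider the first place where they do not all agree. Exactly two digits occur there, and they are consecutive. This yields a number $y\in[0,L-1]$ with
\begin{equation*}
N(y)+N(y+1)=j.
\end{equation*}

Let $x',x''$ be distinct elements of $\uu_q$. Name them so that their expansions start with $wd'$ and $wd''$, where $w$ is a possibly empty word and $d'<d''$ are digits. Put $d:=d'+1$, and define $z$ by $T_{wd}(z)=y$. The word $wd$ is not admissible for $x'$, and $wd'$ is not admissible for $x''$. Hence
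\begin{equation*}
T_{wd}(x')<0\le T_{wd}(z)\qtq{and}T_{wd'}(z)=y+1\le L<T_{wd'}(x''),
\end{equation*}
so that $x'<z<x''$. By Lemma \ref{l31} (iv), all expansions of $z$ start with $w$. As $L<2$, the next digit is $d$ or $d'$. Therefore $N(z)=N(y)+N(y+1)=j$.

In particular, $\overline{\uu_q^j}$ contains all accumulation points of $\uu_q$. For $q\in\uuu$ these form the set $\vv_q$, by Proposition \ref{p21} (ii).

\medskip
(ii) Since $N(1)=\aleph_0$, we may assume that $j$ is finite. Note that $L<2$. Let $a$ be the word of Proposition \ref{p21} (iv), and let $n$ be its length. By parts (ii) and (iv) of that proposition, the number
\begin{equation*}
\pi_q(a^+\overline a^{\,\infty})=1+q^{-n}(L-1)
\end{equation*}
is a limit from the right of elements of $\uu_q$. Choose $s$ with $1+s\in\uu_q$ and $0<q^ns<1$. Then $q^ns=T_{a^+}(1+s)\in\uu_q$. Since $N(y/q)=N(y)$ for $0\le y<1$, it follows that $q^{-i}s\in\uu_q$ for all $i\ge0$.

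Let $0\le u\le s$. By Lemma \ref{l31} (iv), applied to $1$ and $1+s$, all expansions of $1+u$ start with $a_1\cdots a_{n-1}$. Moreover $T_{a^+}(1+u)=q^nu\in[0,1)$. Hence
\begin{equation*}
N(1+u)=N(q^nu)+N(1+q^nu).
\end{equation*}
By induction, $N(1+q^{-in}s)=i+1$ for all $i\ge0$.

\medskip
(iii) Let $q>q_2$. If $q\notin\uuu$, then $\uu_q$ is closed, and by Proposition \ref{p21} (v) it contains one of its accumulation points in $(0,L)$. If $q\in\uuu$, the same is true by Proposition \ref{p21} (ii). By (i), such a point lies in $\overline{\uu_q^j}$, but it does not lie in $\uu_q^j\cup\set{0,L}$.

Now let $M=1$, and let $j$ be finite. Take an element $z\in\uu_q^j$, and two of its expansions whose common initial word $v$ is as long as possible. Then $T_v(z)$ has exactly two expansions. Sidorov \cite{S} proved that the smallest base in which some number has exactly two expansions is $1.7106\ldots$. So $q>1.71$, and with $\theta:=1/(q^2-1)$ we have
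\begin{equation*}
L-1<\theta<\frac1q\qtq{and}\frac L2<q-1.
\end{equation*}

Removing the common initial word of all expansions of $z$, we get an $x\in\uu_q^j$ for which both digits $0$ and $1$ are admissible. By reflection we may assume that $1/q\le x\le L/2$.

Put $f(y):=(1+y)/q^2$. If $\theta\le y<q-1$, then $T_1(f(y))<0$ and $T_{00}(f(y))=1+y>L$. So all expansions of $f(y)$ start with $01$, and $N(f(y))=N(y)$. Hence the fixed point $\theta$ of $f$ has only the expansion $(01)^{\infty}$. The iterates $f^i(x)$ belong to $\uu_q^j$ and decrease to $\theta$. Thus $\uu_q^j\cup\set{0,L}$ is not closed.\qed

\section{List of principal terminology and notations}\label{s9}

\begin{itemize}
\item Section \ref{s1}
\begin{itemize}
\item $L=M/(q-1)$ and $J_q=[0,L]$
\item $N(x)$, $I(x)$, $D(x)$: the number of all, infinite and doubly infinite expansions of $x$; $\nu=I(1)$
\item $\uu$, $\uuu$, $\vv$: the bases with $N(1)=1$, $I(1)=1$, $D(1)=1$
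\item $\ww_q^k$, $\vv_q^k$, $\uu_q^j$: the points of $J_q$ with $N\le k$, $D\le k$, $N=j$
\item $\cc$: the bases for which $\nu$ is finite and $\ww_q^{\nu}$ accumulates at $1$ from the left
\item $q_2$: the second smallest element of $\vv$
\end{itemize}
\item Section \ref{s2}: $\tilde q=\min\vv$
\item Section \ref{s3}: the maps $T_w$; \emph{admissible} words; bases of \emph{type} (a), (b), (c)
\item Section \ref{s5}: the shift $\sigma$; the sequences $\eps_n$; \emph{special} indices; the function $\delta$
\end{itemize}

\end{document}
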